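\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Monodromy of the third order Lam\'e equation]
{A short proof of the Chen--Lin theorems on the third order Lam\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Lin described the monodromy of
\[y'''-(\alpha\wp(z;\tau)+B)y'+\beta\wp'(z;\tau)y=0\]
when the local exponents at $0$ are the integers $-n-l$, $1-l$, $n+2l+2$.
We give a short proof of their theorems by linear algebra. For odd $n$, the
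condition for an apparent singularity is a single determinant, and a dimension
count produces the solutions that fix the monodromy. For even $n$, the spectral
polynomial is the product of three determinants and the Lagrange pairing of two
elliptic functions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the third order equation
\begin{equation}\label{ode}
Ly:=y'''-(\alpha\wp(z)+B)y'+\beta\wp'(z)y=0,\qquad B\in\C .
\end{equation}
Here $\wp$ is the Weierstrass function of the lattice $\Lambda=\Z+\tau\Z$, with
$\tau$ in the upper half plane $\mathbb H$, and we put $\omega_1=1$,
$\omega_2=\tau$, $\omega_3=1+\tau$. We fix integers $n,l\ge0$, not both zero,
and take $\alpha=2-ab-bc-ca$ and $\beta=abc/2$, where
\[a=-n-l,\qquad b=1-l,\qquad c=n+2l+2 .\]
Then $a<b<c$ are the local exponents at $0$. Such equations occur in the theory
of algebraically integrable operators \cite{ER} and in the study of the $SU(3)$
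Toda system on a torus \cite{CL-Toda}.

We first fix the terminology. The singularity $0$ is \emph{apparent} if all
solutions are meromorphic near $0$, and hence on $\C$. In that case the
translations by $\omega_1,\omega_2$ act on the solution space by commuting
matrices $N_1,N_2$, which generate the monodromy group. They have determinant
$1$ because the Wronskian is constant. The monodromy is \emph{unitary} if the
monodromy group is conjugate to a group of unitary matrices. This forces $0$ to
be apparent, since otherwise the local monodromy is a nontrivial unipotent
matrix. Let $\Omega_{n,l}$ be the set of $\tau$ for which \eqref{ode} has
unitary monodromy for some $B$.

The model for \eqref{ode} is the Lam\'e equation
\begin{equation}\label{lame}
y''=(m(m+1)\wp(z)+B)y,\qquad m=1,2,\dots,
\end{equation}
whose solutions are all meromorphic. Define $\Omega_m$ for \eqref{lame} in the
same way. The next two results are used only in Section \ref{sec-l1}.

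\begin{Theorem}[{\cite[Chapter XXIII]{WW}, \cite{CLW}}]\label{thmA}
There is a monic polynomial $\ell_m\in\Q[g_2,g_3][B]$ of degree $2m+1$, the
Lam\'e polynomial, such that the monodromy of \eqref{lame} is diagonalizable
exactly when $\ell_m(B)\ne0$. Its roots are distinct for
$\tau\in i\mathbb R_{>0}$.
\end{Theorem}

\begin{Theorem}[\cite{Dahmen,LW,CL-AJM}]\label{thmB}
The set $\Omega_m$ is nonempty and does not meet $i\mathbb R_{>0}$.
\end{Theorem}

For \eqref{ode}, Chen and Lin \cite{CL} obtained the following three theorems.
Our purpose is to give them a short proof.

\begin{theorem}\label{thm-odd}
Let $n$ be odd. There is a monic polynomial $P_{n,l}(B)$ of degree
$\frac{n+1}2$ such that $0$ is apparent if and only if $P_{n,l}(B)=0$.
Moreover:
\begin{itemize}
\item[(1)] If $l$ is odd, the monodromy is never unitary.
\item[(2)] If $l$ is even and $P_{n,l}(B)=0$, the monodromy group is the Klein
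four-group, and is therefore unitary.
\item[(3)] The roots of $P_{n,l}$ are distinct for all $\tau$ outside at most
$\lceil\frac{n^2-1}{24}\rceil$ orbits of $SL(2,\Z)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-even}
Let $n$ be even. Then $0$ is apparent for every $B$, and there is a monic
polynomial $Q_{n,l}(B)$ with
\[\deg Q_{n,l}=\begin{cases}2n+3l+2&\text{for odd }l,\\
n+3l+1&\text{for even }l,\end{cases}\]
that has the following properties.
\begin{itemize}
\item[(1)] $N_1,N_2$ are simultaneously diagonalizable if and only if
$Q_{n,l}(B)\neq0$. In that case, in a suitable basis,
$N_j=\diag(1,\lambda_j,\lambda_j^{-1})$ with
$\{\lambda_1,\lambda_2\}\not\subset\{\pm1\}$.
\item[(2)] The monodromy is unitary if and only if $Q_{n,l}(B)\ne0$ and
$|\lambda_1|=|\lambda_2|=1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-l1}
Let $n$ be even. Then $Q_{n,1}=\ell_{n+2}$ and $\Omega_{n,1}=\Omega_{n+2}$. In
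particular $\Omega_{n,1}$ is nonempty, misses $i\mathbb R_{>0}$, and so is not
all of $\mathbb H$.
\end{theorem}

The proof in \cite{CL}, which is the only one we know of, has three separate
parts. For odd $n$ it derives polynomials from several different recursions,
shows that they agree, and uses two Sturm sequence arguments. For even $n$ it
passes to an auxiliary second order equation and its symmetric square, finds the
degree of $Q_{n,l}$ by asymptotic analysis in $B$, and treats the roots of
$Q_{n,l}$ case by case.

We avoid these steps by reading \eqref{ode} as the eigenvalue problem
\[My=B\,\partial y,\qquad M:=\partial^3-\alpha\wp\,\partial+\beta\wp',\qquad
\partial:=d/dz .\]
For odd $n$, $P_{n,l}$ is the characteristic polynomial of $\partial^{-1}M$ on a
space of truncated Laurent series, and one dimension count handles both parities
of $l$. For even $n$, we define $Q_{n,l}$ as a product of four factors, one for
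each sign character of $\Lambda$. Three are again characteristic polynomials of
$\partial^{-1}M$. The fourth is the pairing of an elliptic solution of
\eqref{ode} with an elliptic solution of the dual equation. All the degrees can
be read off from the definitions.

\begin{remark}
Several ingredients come from earlier work. The special solutions in Lemmas
\ref{lem-ell} and \ref{lem-count} were found in \cite{CL}. Also from \cite{CL}
are the deduction of Theorem \ref{thm-odd}(1) and (2) from these solutions, the
count of the zeros of a discriminant in (3), and the comparison with
\eqref{lame} for $l=1$. We prove again all that we use. Characteristic
polynomials on four spaces of elliptic functions go back to the theory of Lam\'e
functions \cite[\S23.41]{WW}. See Takemura \cite{Tak} for their use, and for
that of the trigonometric limit, in the case of Heun's equation. The pairing
\eqref{pair} is Lagrange's bilinear concomitant \cite{Ince}.
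\end{remark}

Section \ref{sec-pre} collects some elementary facts. Theorems \ref{thm-odd},
\ref{thm-even} and \ref{thm-l1} are proved in Sections \ref{sec-odd},
\ref{sec-even} and \ref{sec-l1} respectively.

\section{Preliminaries}\label{sec-pre}

\subsection{Local solutions}
For $t\in\Z$ let $F_t=z^t\,\C\{z^2\}$ be the space of meromorphic germs at $0$
that have order at least $t$ and the parity of $z^t$. We have
$Mz^t\in I(t)z^{t-3}+F_{t-1}$, where
\[I(t):=t(t-1)(t-2)-\alpha t-2\beta=(t-a)(t-b)(t-c).\]
Hence $\partial F_t\subset F_{t-1}$ and $MF_t\subset F_{t-3}$ for every $t$, and
\begin{equation}\label{drop}
MF_t\subset F_{t-1}\quad\text{if $t$ is an exponent.}
\end{equation}
The order at $0$ of a nonzero meromorphic solution is an exponent. Conversely,
if $t$ is the largest exponent of its parity, then $I(t+2i)\neq0$ for all
$i\ge1$, and Frobenius' method gives a solution in $F_t$ of order $t$. For $t=c$
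we call this solution $y_c$. Note also that $y(-z)$ is a solution whenever
$y(z)$ is.

\subsection{Functions with a multiplier}
A meromorphic function $f$ on $\C$ \emph{has multiplier} $\chi$, where
$\chi:\Lambda\to\C^*$ is a character, if $f(z+\omega)=\chi(\omega)f(z)$ for all
$\omega\in\Lambda$. If $f\not\equiv0$, then $f'/f$ is elliptic, so $f$ has as
many zeros as poles modulo $\Lambda$. Therefore
\begin{equation}\label{liou}
\ord_0f\le0\quad\text{if $f\not\equiv0$ has a multiplier and is holomorphic off
$\Lambda$.}
\end{equation}

There are four characters with $\chi^2=1$. One is $\chi_0=1$. The others,
$\chi_1,\chi_2,\chi_3$, are given by $\chi_j(\omega_j)=1$ and
$\chi_j(\omega_i)=-1$ for $i\ne j$. With $e_j=\wp(\omega_j/2)$, the odd
meromorphic function $\wp_j=(\wp-e_j)^{1/2}=z^{-1}+\cdots$ has multiplier
$\chi_j$.

For $0\le j\le3$, let $\cE_j(t)$ be the space of functions with multiplier
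$\chi_j$ that are holomorphic off $\Lambda$ and whose germ at $0$ lies in $F_t$.
Let $\cP_k$ be the space of polynomials in $\wp$ of degree at most $k$, with
$\cP_{-1}=0$.

\begin{lemma}\label{lem-spaces}
For $k,r\ge0$ and $j=1,2,3$,
\begin{align*}
\cE_0(-2k)&=\cP_k,&\cE_0(-2k-1)&=\wp'\,\cP_{k-1},\\
\cE_j(1-2r)&=\wp_j\,\cP_{r-1},&\cE_j(-2r)&=\wp_j'\,\cP_{r-1}.
\end{align*}
\end{lemma}

\begin{proof}
The inclusions $\supset$ are clear. Let $f$ belong to one of the four spaces on
the left, with multiplier $\chi$ and $f(-z)=\epsilon f(z)$. Then
$f(\omega_i/2)=\epsilon\chi(\omega_i)f(\omega_i/2)$, so $f$ vanishes at each
half period with $\epsilon\chi(\omega_i)=-1$. These points are exactly the zeros
of the respective factor $1$, $\wp'$, $\wp_j$ or $\wp_j'=\wp'/(2\wp_j)$, and
these zeros are simple. The quotient of $f$ by this factor is an even elliptic
function holomorphic off $\Lambda$, hence a polynomial in $\wp$. Its degree is
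bounded by the order at $0$.
\end{proof}

\subsection{The dual equation and elliptic solutions}
The dual of \eqref{ode} is
\begin{equation}\label{dual}
L^*Y:=Y'''-(\alpha\wp+B)Y'-(\alpha+\beta)\wp'Y=0 .
\end{equation}
It has the same form as \eqref{ode}, with indicial polynomial $-I(2-t)$. So its
exponents are $2-c,2-b,2-a$, and the remarks on local solutions apply to it. Put
\begin{equation}\label{pair}
[y,Y]:=y''Y-y'Y'+yY''-(\alpha\wp+B)\,yY .
\end{equation}
Then $[y,Y]'=Y\,Ly+y\,L^*Y$, so $[y,Y]$ is constant when $Ly=L^*Y=0$. This
pairing of the two solution spaces is invariant under translation by $\Lambda$.
It is nondegenerate, because in terms of Cauchy data at a regular point its
matrix is antitriangular with antidiagonal $1,-1,1$.

\begin{lemma}\label{lem-ell}
Suppose that $-2k$ is the only even exponent of \eqref{ode} that is $\le0$. Then
there are polynomials $C_i(B)$ of degree exactly $k-i$, with $C_0$ monic, such
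that $\sum_{i=0}^kC_i(B)\wp^i$ solves \eqref{ode} for every $B$. The same holds
for \eqref{dual}.
\end{lemma}

\begin{proof}
The function $M\wp^i$ lies in $\cE_0(-2i-3)=\wp'\cP_i$. Comparing leading terms
gives
\[M\wp^i=\wp'\Big(-\tfrac12I(-2i)\wp^i+\sum_{h<i}m_{ih}\wp^h\Big),\]
where the $m_{ih}$ do not involve $B$. With $C_{k+1}=0$, the equation therefore
becomes
\[\tfrac12I(-2h)\,C_h=-(h+1)B\,C_{h+1}+\sum_{i>h}m_{ih}C_i,\qquad 0\le h\le k.\]
For $h=k$ both sides vanish, and $I(-2h)\ne0$ for $0\le h<k$. Starting from a
constant $C_k\neq0$, we get $\deg C_h=k-h$ by downward induction. We choose
$C_k$ to make $C_0$ monic.
\end{proof}

\section{The case $n$ odd: a determinant and a dimension count}\label{sec-odd}

Let $n$ be odd and put $d=\frac{n+1}2$, so that $b=a+2d$. By \eqref{drop}, both
$\partial$ and $M$ induce maps
\[F_a/F_b\longrightarrow F_{a-1}/F_{b-1}\]
between spaces of dimension $d$. The first space has the basis $z^t$,
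$t=a,a+2,\dots,b-2$. All these $t$ are negative, so $\partial$ is bijective.
Define
\[P_{n,l}(B):=\det\big(B-\partial^{-1}M\mid F_a/F_b\big).\]
This polynomial is monic of degree $d$. Since $L=M-B\partial$,
\begin{equation}\label{root}
P_{n,l}(B)=0\iff Lf\in F_{b-1}\text{ for some }f\in F_a\setminus F_b .
\end{equation}

\begin{lemma}\label{lem-count}
Suppose $P_{n,l}(B)=0$. If $l$ is odd, \eqref{ode} has two independent elliptic
solutions. If $l$ is even, it has a nonzero solution with multiplier $\chi_j$
for each $j=1,2,3$.
\end{lemma}

\begin{proof}
For odd $l$ the exponents $a,b$ are even, and we take $j=0$. For even $l$ they
are odd, and we take any $j\in\{1,2,3\}$. By Lemma \ref{lem-spaces}, $\cE_j(a)$
contains functions of each of the orders $a,a+2,\dots,b-2$, so it maps onto
$F_a/F_b$. Since $LF_b\subset F_{b-1}$, the germ $f$ in \eqref{root} can thus be
chosen in $\cE_j(a)$. Now $L$ preserves multipliers and holomorphy off
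$\Lambda$, so it gives a linear map
\[L:\ \C f\oplus\cE_j(b)\longrightarrow\cE_j(b-1).\]
By Lemma \ref{lem-spaces}, the dimensions of source and target are
$\frac{l-1}2+2$ and $\frac{l-1}2$ for odd $l$, and $\frac l2+1$ and $\frac l2$
for even $l$. The kernel has dimension at least $2$ in the first case and at
least $1$ in the second.
\end{proof}

\begin{lemma}\label{lem-disc}
$P_{n,l}$ has a multiple root for at most $\lceil\frac{n^2-1}{24}\rceil$ values
of $\tau$ modulo $SL(2,\Z)$.
\end{lemma}

\begin{proof}
Give $B,g_2,g_3$ the weights $2,4,6$. The coefficient of $z^s$ in $\wp$ lies in
$\Q[g_2,g_3]$ and has weight $s+2$. So the coefficient of $z^s$ in
$\partial^{-1}Mz^t$ lies in $\Q[g_2,g_3]$ and has weight $s-t+2$. Thus
$P_{n,l}\in\Q[g_2,g_3][B]$ has weight $2d$, and its discriminant
$D\in\Q[g_2,g_3]$ has weight $w=2d(d-1)=\frac{n^2-1}2$.

To see that $D\ne0$, specialize to $(g_2,g_3)=(\frac43,-\frac8{27})$. The
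Laurent series of $\wp$ becomes that of $\frac13+h^{-2}$, where $h=\sinh z$.
From $(h^t)''=t(t-1)h^{t-2}+t^2h^t$ we obtain
\[Mh^t=I(t)\,h^{t-3}h'+\big(t^2-\tfrac\alpha3\big)(h^t)'.\]
So $\partial^{-1}M$ is triangular in the basis $h^a,h^{a+2},\dots,h^{b-2}$ of
$F_a/F_b$. Its diagonal entries $t^2-\frac\alpha3$ are distinct, since all these
$t$ are negative. Hence $D\neq0$.

As $4$ divides $w$, only even powers of $g_3$ occur in $D$. Therefore
$D=g_2^{\,\nu}\,\Phi(g_2^3,g_3^2)$, where $\Phi$ is a nonzero binary form of
degree $\lfloor w/12\rfloor$, and $\nu=0$ if $12\mid w$. The ratio
$g_2^3:g_3^2$ determines $\tau$ modulo $SL(2,\Z)$. So $D$ vanishes on at most
$\lceil w/12\rceil$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-odd}]
Suppose that $0$ is apparent. A three-dimensional space of meromorphic germs
contains germs of three different orders, so some solution $y$ has order $a$.
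Then $f=y(z)+(-1)^ay(-z)$ is a solution in $F_a\setminus F_b$, and
$P_{n,l}(B)=0$ by \eqref{root}. Conversely, suppose $P_{n,l}(B)=0$ and apply
Lemma \ref{lem-count}.

Let $l$ be odd. By \eqref{liou}, $y_c$ is not elliptic, so it forms a basis
together with the two elliptic solutions. Hence $0$ is apparent. Each $N_j$
fixes a plane pointwise and has determinant $1$, so it is unipotent. Unitary
monodromy would then give $N_1=N_2=\mathrm{Id}$, making $y_c$ elliptic. This
proves (1).

Let $l$ be even. The three solutions have distinct multipliers, so they form a
basis. Hence $0$ is apparent, and in this basis $N_1=\diag(1,-1,-1)$ and
$N_2=\diag(-1,1,-1)$. This proves (2). Finally, (3) is Lemma \ref{lem-disc}.
\end{proof}

\section{The case $n$ even: the spectral polynomial as a product}
\label{sec-even}

Let $n$ be even. Then one of $a,b$ is even and the other is odd. We write them
as $-2k$ and $1-2r$, where
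\[(k,r)=\begin{cases}\big(\frac{l-1}2,\frac{n+l+1}2\big)&\text{for odd }l,\\[2pt]
\big(\frac{n+l}2,\frac l2\big)&\text{for even }l.\end{cases}\]
Thus $k,r\ge0$, and the exponents are
\begin{align*}
-2k,\quad 1-2r,\quad c=2k+2r+2&\qquad\text{for \eqref{ode}},\\
-2(k+r),\quad 2r+1,\quad 2k+2&\qquad\text{for \eqref{dual}}.
\end{align*}
Lemma \ref{lem-ell} gives even elliptic solutions $y_0$ of \eqref{ode} and $Y_0$
of \eqref{dual}. For every $B$ they have the orders $-2k$ and $-2(k+r)$. As
polynomials in $B$, they have the leading terms $B^k$ and $B^{k+r}$.

In each of the two lists, the second and third exponents are the largest of
their parity, so they too are the orders of meromorphic solutions. Hence
\emph{$0$ is apparent for both equations and every $B$}.

Let $V$ and $V^*$ be the solution spaces of \eqref{ode} and \eqref{dual}. By
\eqref{pair} they are dual representations of $\Lambda$. The translations
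commute, fix $y_0$ and have determinant $1$. So in a suitable basis of $V$
beginning with $y_0$ they are upper triangular, with diagonal
\[(1,\chi,\chi^{-1})\]
for some character $\chi$ of $\Lambda$. Put $\overline V=V/\C y_0$. Its dual is
the annihilator of $y_0$ in $V^*$.

\begin{lemma}\label{lem-one}
Two elements of $V^*$ with the same multiplier are linearly dependent.
\end{lemma}

\begin{proof}
Otherwise some nonzero combination of them has order greater than $-2(k+r)$. The
other two exponents of \eqref{dual} are positive, which contradicts
\eqref{liou}.
\end{proof}

We now define the four factors of $Q_{n,l}$. For $j=1,2,3$, both $\partial$ and
$M$ map $\cE_j(1-2r)$ to $\cE_j(-2r)$, by \eqref{drop}. These two spaces have
dimension $r$ and $\partial$ is injective, hence bijective. Set
\begin{align*}
Q_0(B)&:=-[y_0,Y_0],\\
Q_j(B)&:=\det\big(B-\partial^{-1}M\mid\cE_j(1-2r)\big),\qquad j=1,2,3,\\
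Q_{n,l}&:=Q_0Q_1Q_2Q_3 .
\end{align*}
The top power of $B$ in $-[y_0,Y_0]$ comes only from the term $By_0Y_0$, so
$Q_0$ is monic of degree $2k+r+1$. The other $Q_j$ are monic of degree $r$, and
equal $1$ if $r=0$. Thus $Q_{n,l}$ is monic of degree $2k+4r+1$, which is
$2n+3l+2$ for odd $l$ and $n+3l+1$ for even $l$.

In the bases given by Lemma \ref{lem-spaces}, all four factors are computed from
Laurent expansions at $0$, dividing only by nonzero rational numbers. So the
coefficients of $Q_{n,l}$ are polynomials in $e_1,e_2,e_3$. In particular they
are holomorphic in $\tau$.

\begin{lemma}\label{lem-factor}
For $j=0,1,2,3$, we have $Q_j(B)=0$ if and only if $\chi=\chi_j$.
\end{lemma}

\begin{proof}
First let $j=0$. We have $\chi=1$ if and only if $\overline V$ carries a nonzero
invariant linear form. Such a form is an elliptic $Y\in V^*\setminus\{0\}$ with
$[y_0,Y]=0$. By Lemma \ref{lem-one} every elliptic $Y\in V^*$ is a multiple of
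$Y_0$. So the condition is $[y_0,Y_0]=0$.

Now let $j\geq1$. By definition, $Q_j(B)=0$ if and only if \eqref{ode} has a
nonzero solution in $\cE_j(1-2r)$. If it has one, then
$\chi_j\in\{1,\chi,\chi^{-1}\}$, so $\chi=\chi_j$.

Conversely, let $\chi=\chi_j$. Every character on the diagonal of a commuting
triangular family has a common eigenvector, so some solution $y\ne0$ has
multiplier $\chi_j$. The odd solution $y(z)-y(-z)$ has the same multiplier.
Since $1-2r$ is the only odd exponent, it lies in $\cE_j(1-2r)$. So we are done
unless $y$ is even.

Suppose $y$ is even. There are only two even exponents, so the even solutions
are spanned by $y_0$ and $y_c$. Thus $y=\mu y_0+\nu y_c$, and $\nu\ne0$ because
$y$ is not elliptic. Then
\[y'y_0-yy_0'=\nu\,(y_c'y_0-y_cy_0')\]
has multiplier $\chi_j$, is holomorphic off $\Lambda$, and has order
$c-2k-1=2r+1>0$ at $0$. This contradicts \eqref{liou}.
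\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-even}]
It remains to prove (1) and (2). By Lemma \ref{lem-factor}, $Q_{n,l}(B)=0$ if
and only if $\chi^2=1$.

If $\chi^2\ne1$, the characters $1,\chi,\chi^{-1}$ are distinct. So $V$ is the
sum of three common eigenlines, and $N_j=\diag(1,\lambda_j,\lambda_j^{-1})$ with
$\lambda_j=\chi(\omega_j)$. These $\lambda_j$ are not both in $\{\pm1\}$.

If $\chi^2=1$, the action on $\overline V$ is not diagonalizable. Indeed, if it
were, it would be scalar, and the annihilator of $y_0$ in $V^*$ would be a plane
of functions with one multiplier, contrary to Lemma \ref{lem-one}. Hence the
action on $V$ is not diagonalizable either. This proves (1).

Commuting matrices are simultaneously conjugate to unitary ones if and only if
they are simultaneously diagonalizable with eigenvalues of modulus $1$. So (2)
follows from (1).
\end{proof}

\section{The case $n$ even and $l=1$: the Lam\'e equation}\label{sec-l1}

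\begin{proof}[Proof of Theorem \ref{thm-l1}]
For $l=1$ we have $\alpha=(n+2)(n+3)$, $\beta=0$ and $y_0=1$. So $y\mapsto y'$
is an injective map from $\overline V$ to the solution space of \eqref{lame}
with $m=n+2$. It is bijective because both spaces have dimension $2$, and it
commutes with translations.

The last proof shows that the action on $\overline V$ is diagonalizable exactly
when $Q_{n,1}(B)\ne0$, and that its characters are $\chi^{\pm1}$. Hence
\eqref{ode} and \eqref{lame} have unitary monodromy for the same pairs
$(\tau,B)$, and $\Omega_{n,1}=\Omega_{n+2}$. The remaining assertions on
$\Omega_{n,1}$ follow from Theorem \ref{thmB}.

By Theorem \ref{thmA}, the polynomials $Q_{n,1}$ and $\ell_{n+2}$ have the same
zeros. Both are monic of degree $2n+5$, and $\ell_{n+2}$ has distinct roots for
$\tau\in i\mathbb R_{>0}$. So they are equal for these $\tau$. Their
coefficients are holomorphic in $\tau$, so they are equal for all $\tau$.
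\end{proof}

\end{document}
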